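\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}

\title{Central Involutions and Navarro's Galois--McKay Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G. Navarro has conjectured that certain Galois automorphisms $\sigma$ fix equally many irreducible characters of degree prime to $p$ in a finite group and in its Sylow $p$-normalizer. We show that for odd $p$ this conjecture is equivalent to an inequality in which no Sylow normalizer appears: every central involution of a finite group lies in the kernel of at least half of its $\sigma$-fixed irreducible characters of degree prime to $p$. It is enough to know the inequality up to a factor $|G|^{o(1)}$. We give a related criterion for Turull's refinement involving local Schur indices. The conjectures themselves are not proved here.

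\vspace{0.25cm}
\noindent\textit{Mathematics Classification Number:} 20C15, 20C20, 20C25
\end{abstract}

\section{Introduction}

Let $p$ be a prime. For a finite group $G$, let $\irr_{p'}(G)$ be the set of irreducible ordinary characters of $G$ whose degree is prime to $p$. Let $\HH\leq\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$ consist of those $\sigma$ for which there is an integer $n$ such that $\xi^\sigma=\xi^{p^n}$ for every root of unity $\xi$ of order prime to $p$. We write $k^\sigma(G)$ for the number of $\sigma$-fixed members of $\irr_{p'}(G)$. The following refinement of the McKay conjecture was proposed in \cite{Nav04}.

\begin{conjecture}[Navarro]\label{conj:N}
Let $G$ be a finite group, $P\in\syl_p(G)$, and $\sigma\in\HH$. Then $k^\sigma(G)=k^\sigma(N_G(P))$.
\end{conjecture}

Much of the early evidence came from proving weak forms of this statement. For example, it implies a criterion for $P$ to be self-normalizing. Navarro, Tiep and Turull \cite{NTT07} proved the criterion for odd $p$, and Schaeffer Fry \cite{SF19} completed its proof for $p=2$. Conjecture \ref{conj:N} was later reduced to simple groups by Navarro, Sp\"ath and Vallejo \cite{NSV20}, and proved for $p=2$ by Ruhstorfer and Schaeffer Fry \cite{RS25}. The case $\sigma=1$ is the McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS26}. For recent work on odd primes, see \cite{Ruh26,FT26}.

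Our main result is that, for odd $p$, a certain weak form of Conjecture \ref{conj:N} implies the whole conjecture. Given a central involution $z$ of $G$, put
\[
k^\sigma_{\pm}(G,z):=\left|\{\chi\in\irr_{p'}(G)\mid \chi^\sigma=\chi,\ \chi(z)=\pm\chi(1)\}\right|.
\]

\begin{theoremA}
Let $p$ be odd and let $\sigma\in\HH$. The following are equivalent.
\begin{enumerate}
\item[(1)] $k^\sigma(G)=k^\sigma(N_G(P))$ for every finite group $G$ and $P\in\syl_p(G)$.
\item[(2)] $k^\sigma_-(G,z)\leq k^\sigma_+(G,z)$ for every finite group $G$ and central involution $z\in G$.
\item[(3)] For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[
k^\sigma_-(G,z)\leq C_\epsilon\,|G|^\epsilon\, k^\sigma_+(G,z)
\]
for every finite group $G$ and central involution $z\in G$.
\end{enumerate}
\end{theoremA}

If the condition on degrees is dropped, then (2) follows from the argument for Brauer's permutation lemma (see Lemma \ref{lem:brauer}). For $\sigma=1$ it is then a case of Gallagher's inequality \cite{Gal70}. Theorem A says that Conjecture \ref{conj:N} amounts to the persistence of this classical inequality among the characters of $p'$-degree. Each instance of (2) can be checked on a single character table. The proof also gives the following.

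\begin{corollary*}
Suppose that Conjecture \ref{conj:N} fails for an odd prime $p$ and some $\sigma\in\HH$. Then there are $\epsilon>0$ and arbitrarily large finite groups $G$ with a central involution $z$ such that $k^\sigma_-(G,z)\geq |G|^\epsilon\, k^\sigma_+(G,z)$.
\end{corollary*}

Fix an embedding $\Q^{\mathrm{ab}}\subseteq\overline{\Q}_p$, and let $m_p(\chi)$ be the Schur index of $\chi$ over $\Q_p$. We call a bijection $\chi\mapsto\chi^*$ between two sets of irreducible characters \emph{arithmetic} if
\[
\Q_p(\chi^*)=\Q_p(\chi),\qquad m_p(\chi^*)=m_p(\chi),\qquad \chi^*(1)\equiv\pm\chi(1)\pmod p
\]
for all $\chi$. Turull \cite{Tur08} proposed the following common strengthening of Conjecture \ref{conj:N} and the degree congruence of Isaacs and Navarro \cite{IN02}.

\begin{conjecture}[Turull]\label{conj:T}
Let $G$ be a finite group and $P\in\syl_p(G)$. Then there is an arithmetic bijection $\irr_{p'}(G)\to\irr_{p'}(N_G(P))$.
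\end{conjecture}

It is known for $p$-solvable groups \cite{Tur13} and for finite reductive groups at the defining prime \cite{FT26}.

\begin{theoremB}
Let $p$ be odd. The following are equivalent.
\begin{enumerate}
\item[(1)] Conjecture \ref{conj:T} holds for every finite group.
\item[(2)] Whenever $z$ is a central involution of a finite group $G$ and $\langle z\rangle$ is a direct factor of a Sylow $p$-normalizer of $G$, there is an arithmetic bijection
\[
\{\chi\in\irr_{p'}(G)\mid z\in\ker\chi\}\longrightarrow\{\chi\in\irr_{p'}(G)\mid z\notin\ker\chi\}.
\]
\end{enumerate}
\end{theoremB}

These theorems fall short of the goal that motivates them. They reformulate Conjectures \ref{conj:N} and \ref{conj:T}, and they do not establish either conjecture for any new group.

The proofs do not use the classification of finite simple groups. They rely on Turull's theorem for $p$-solvable groups, the odd order theorem, and P. Hall's M\"obius inversion over subgroups \cite{Hal36}. M\"obius inversion was applied to local--global counting problems by Th\'evenaz \cite{The92}. The key calculation, Lemma \ref{lem:signs}, is modeled on Gasch\"utz's formula for Eulerian functions \cite{Gas59}. It turns any counterexample into errors of both signs, which is why a one-sided bound suffices.

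In Section \ref{sec:disc} we define the local discrepancy of a group and compute it for extensions by elementary abelian $2$-groups. In Section \ref{sec:wreath} we realize its M\"obius transform as a difference of two character counts in a wreath product. Theorems A and B are proved in Section \ref{sec:proof}.

\section{Local Discrepancies}\label{sec:disc}

From now on $p$ is odd and all groups are finite.

\subsection{The General Setting}

We set up notation that covers both conjectures. Let $C:=\F_p^\times/\{\pm1\}$ and let $\Lambda$ be a $\Q C$-module. For an integer $n$ prime to $p$, let $[n]$ denote its image in $C$. Fix a function $w$ assigning an element $w(F,m)\in\Lambda$ to each finite abelian extension $F$ of $\Q_p$ and each integer $m\geq1$.

Also fix an integer $a\geq0$, and call a group $G$ \emph{admissible} if $|G|_p\leq p^a$. For admissible $G$ and $\chi\in\irr(G)$, write $|G|/\chi(1)=p^{d(\chi)}r(\chi)$ with $p\nmid r(\chi)$, and define
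\[
f(G):=\sum_{\chi\in\irr(G),\ d(\chi)=a}[r(\chi)]\,w\big(\Q_p(\chi),m_p(\chi)\big)\in\Lambda .
\]
The sum runs over $\irr_{p'}(G)$ if $|G|_p=p^a$, and is empty otherwise. If $z$ is a central involution of $G$, let $f_\pm(G,z)$ be the part of the sum with $\chi(z)=\pm\chi(1)$. For $P\in\syl_p(G)$, put
\[
g(G):=f(N_G(P)),\qquad \delta(G):=f(G)-g(G).
\]
We call $\delta(G)$ the \emph{local discrepancy} of $G$. We shall use two choices of $(\Lambda,w)$.

\begin{enumerate}
\item[(N)] Fix $\sigma\in\HH$. It extends uniquely to an element of $\mathrm{Gal}(\Q_p^{\mathrm{ab}}/\Q_p)$. Let $\Lambda=\Q$ with trivial action, and let $w(F,m)$ be $1$ if $\sigma$ fixes $F$ pointwise and $0$ otherwise. If $|G|_p=p^a$, then $f(G)=k^\sigma(G)$ and $f_\pm(G,z)=k^\sigma_\pm(G,z)$.
\item[(T)] Let $\Lambda$ be the free $\Q C$-module with basis the symbols $w(F,m)$. If $|G|_p=p^a$, then $\delta(G)=0$ if and only if Conjecture \ref{conj:T} holds for $G$, because $[G:N_G(P)]\equiv1\pmod p$.
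\end{enumerate}

Turull \cite{Tur13} proved a blockwise form of Conjecture \ref{conj:T} for all $p$-solvable groups. Taking the union over the blocks of maximal defect gives the following.

\begin{theorem}[Turull]\label{thm:psolv}
Conjecture \ref{conj:T} holds for every $p$-solvable group. Hence $\delta(G)=0$ for every admissible $p$-solvable group $G$ and every choice of $(\Lambda,w)$.
\end{theorem}

\subsection{Sums over Orbits}

Let $H$ be admissible and let $Y$ be a finite $H$-set. For $\varphi\in\{f,g,\delta\}$, define
\[
\varphi[Y]:=\sum_{y\in Y/H}\varphi(H_y),
\]
where $y$ runs over orbit representatives and $H_y$ is the stabilizer of $y$.

\begin{lemma}\label{lem:localorbits}
Let $P\in\syl_p(H)$ and $N=N_H(P)$. Then
\[
g[Y]=\sum_{y\in Y^P/N}f(N_y).
\]
In particular, $g[Y]$ depends only on the structure of $Y$ as an $N$-set.
\end{lemma}

\begin{proof}
Both sides vanish if $|P|<p^a$, so assume $|P|=p^a$. An $H$-orbit of length divisible by $p$ contributes $0$ to $g[Y]$. Every other $H$-orbit meets $Y^P$, and it does so in a single $N$-orbit by Sylow's theorem in a point stabilizer. For $y\in Y^P$ we have $P\in\syl_p(H_y)$ and $N_{H_y}(P)=N_y$, so $g(H_y)=f(N_y)$.
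\end{proof}

Define the \emph{M\"obius transform} $e(S)\in\Lambda$ of $\delta$, for admissible groups $S$, recursively by
\begin{equation}\label{eq:mobius}
\delta(S)=\sum_{T\leq S}\frac{e(T)}{[S:T]},
\end{equation}
where the sum is over all subgroups of $S$. Then $e(S)$ depends only on the isomorphism type of $S$. It is zero if $\delta$ vanishes on every subgroup of $S$.

\begin{lemma}\label{lem:marks}
For every finite $H$-set $Y$,
\[
\delta[Y]=\sum_{S\leq H}\frac{|Y^S|}{[H:S]}\,e(S).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mobius},
\[
\delta[Y]=\sum_{y\in Y}\frac{\delta(H_y)}{[H:H_y]}=\sum_{y\in Y}\ \sum_{S\leq H_y}\frac{e(S)}{[H:S]}.
\]
Now interchange the sums.
\end{proof}

\subsection{Extensions by Elementary Abelian $2$-Groups}

\begin{lemma}\label{lem:clifford}
Let $H$ be admissible, let $E$ be a finite $\F_2H$-module, and let $G=E\rtimes H$.
\begin{enumerate}
\item[(1)] If $Y\subseteq\irr(E)$ is $H$-stable, then the characters of $G$ lying over members of $Y$ contribute $[|E|]\,f[Y]$ to $f(G)$.
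\item[(2)] We have $\delta(G)=[|E|]\,\delta[\irr(E)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lambda\in\irr(E)$, and let $\widehat\lambda$ be its extension to $E\rtimes H_\lambda$ that is trivial on $H_\lambda$. By \cite[Theorem 6.11 and Corollary 6.17]{Isa76}, the map
\[
\psi\longmapsto\chi:=\ind_{E\rtimes H_\lambda}^G(\widehat\lambda\psi)
\]
is a bijection from $\irr(H_\lambda)$ onto the set of irreducible characters of $G$ over $\lambda$. We have
\[
\frac{|G|}{\chi(1)}=|E|\,\frac{|H_\lambda|}{\psi(1)},
\]
so $d(\chi)=d(\psi)$ and $r(\chi)=|E|\,r(\psi)$.

Since $\widehat\lambda$ takes values in $\{\pm1\}$, the bijection commutes with all Galois automorphisms. Thus $\Q_p(\chi)=\Q_p(\psi)$. Further, the idempotent $\iota$ of $E$ belonging to $\lambda$ lies in $\Q E$, its distinct $G$-conjugates are orthogonal, and $\iota(\Q_pG)\iota\cong\Q_pH_\lambda$. Hence the ideal of $\Q_pG$ generated by $\iota$ is a full matrix algebra over $\Q_pH_\lambda$, and the resulting Morita equivalence matches $\chi$ with $\psi$. Their simple components therefore have the same index, that is, $m_p(\chi)=m_p(\psi)$. Summing over $\lambda\in Y/H$ proves (1).

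(2) Let $P\in\syl_p(H)$ and $N=N_H(P)$. Since $p$ is odd, we have $P\in\syl_p(G)$, $N_G(P)=E^P\rtimes N$, and $E=E^P\oplus[E,P]$. So restriction identifies the $N$-sets $\irr(E)^P$ and $\irr(E^P)$. Also $|E|\equiv|E^P|\pmod p$. Applying (1) to $E^P\rtimes N$ and using Lemma \ref{lem:localorbits}, we obtain
\[
g(G)=[|E|]\sum_{\lambda\in\irr(E)^P/N}f(N_\lambda)=[|E|]\,g[\irr(E)].
\]
Subtract this from the formula for $f(G)$ given by (1).
\end{proof}

\section{Central Involutions in Wreath Products}\label{sec:wreath}

\subsection{Even and Odd Subsets}

\begin{proposition}\label{prop:wreath}
Let $L$ be admissible and let $P\in\syl_p(L)$. Let $\MM$ be a set of subgroups of even index in $L$. Assume that $\MM$ contains $N_L(P)$ and every proper subgroup $S<L$ with $e(S)\neq0$. Put
\[
X:=\bigsqcup_{M\in\MM}L/M,\qquad E:=\F_2[X],\qquad G:=E\rtimes L,\qquad z:=\sum_{x\in X}x\in E.
\]
Then $z$ is a central involution of $G$, the subgroup $\langle z\rangle$ is a direct factor of $N_G(P)$, and
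\[
f_+(G,z)-f_-(G,z)=2^{|\MM|}\,[|E|]\,e(L).
\]
\end{proposition}

\begin{proof}
The element $z$ is nonzero and fixed by $L$, so it is a central involution of $G$. Identify $\irr(E)$ with the power set of $X$, where $A\subseteq X$ corresponds to the character $\lambda_A$ that is $-1$ on the basis elements in $A$ and $1$ on the others. Then $\lambda_A(z)=(-1)^{|A|}$. Let $Y_+$ and $Y_-$ be the $L$-sets of subsets of even and odd cardinality, respectively. By Lemma \ref{lem:clifford}(1),
\[
f_\pm(G,z)=[|E|]\,f[Y_\pm].
\]

Each $M\in\MM$ fixes a point $x\in X$. Symmetric difference with $\{x\}$ is then an isomorphism of $M$-sets $Y_+\to Y_-$. Taking $M=N_L(P)$ and applying Lemma \ref{lem:localorbits} gives $g[Y_+]=g[Y_-]$. Hence, by Lemma \ref{lem:marks},
\[
f[Y_+]-f[Y_-]=\delta[Y_+]-\delta[Y_-]=\sum_{S\leq L}\frac{|Y_+^S|-|Y_-^S|}{[L:S]}\,e(S).
\]
A proper subgroup $S$ contributes nothing, since either $e(S)=0$ or $S\in\MM$. The group $L$ has $|\MM|$ orbits on $X$, all of even length. Therefore $|Y_+^L|=2^{|\MM|}$ and $Y_-^L=\emptyset$, which proves the formula.

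Finally, let $x\in X$ be fixed by $N_L(P)$. Then $\lambda_{\{x\}}$ extends to a homomorphism $E\rtimes N_L(P)\to\{\pm1\}$ that is nontrivial on $z$. Its kernel meets $N_G(P)\leq E\rtimes N_L(P)$ in a complement to $\langle z\rangle$.
\end{proof}

The next example illustrates the construction. It also shows that the inequality in Theorem A(2) can fail for Galois automorphisms outside $\HH$.

\begin{example}
Let $p=3$, let $\sigma$ be complex conjugation, and let $L=GL_2(3)$ act on the projective line $X$, which has four points. Four of the six members of $\irr_{3'}(L)$ are real. A point stabilizer is a Sylow $3$-normalizer. It is dihedral of order $12$, so it has six irreducible characters, all real and of $3'$-degree.

Let $G=\F_2[X]\rtimes L$, with $z$ as above. The subsets of size $2$ form an orbit of length $6$ and give no characters of $3'$-degree. The subsets of sizes $0$ and $4$ give $k^\sigma_+(G,z)=4+4=8$. Those of sizes $1$ and $3$ give $k^\sigma_-(G,z)=6+6=12$.
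\end{example}

\subsection{Errors of Both Signs}

There are two obstacles to applying Proposition \ref{prop:wreath} directly to a minimal counterexample. Its Sylow normalizer may have odd index, and its discrepancy may have the wrong sign. We remove both by passing to an extension.

In this subsection we assume that $\delta$ is not identically zero. Among the admissible groups $H$ with $\delta(H)\neq0$, choose one with $[H:O_2(H)]$ minimal and, subject to this, with $|H|$ minimal. Let $P\in\syl_p(H)$, so that $|P|=p^a$. Every subgroup $T\leq H$ satisfies $[T:O_2(T)]\leq[H:O_2(H)]$. Hence
\begin{equation}\label{eq:proper}
\delta(T)=0\quad\hbox{for all }T<H,\qquad\hbox{and}\qquad e(H)=\delta(H).
\end{equation}

\begin{lemma}\label{lem:module}
There is a simple $\F_2H$-module $U$ such that $\mathrm{H}^1(H,U)\neq0$ and $P$ acts nontrivially on $U$.
\end{lemma}

\begin{proof}
Let $M=O^{p'}(H)$ be the normal closure of $P$. If $M$ had a normal $2$-complement, it would be solvable by the odd order theorem. Then $H$ would be $p$-solvable, contrary to Theorem \ref{thm:psolv}. So $M$ has no normal $2$-complement, and by \cite[Corollary 6.13]{Nav98} its principal $2$-block contains a nontrivial simple module.

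The simple modules in a block are linked by nonsplit extensions. Thus, after dualizing if necessary, some nontrivial simple $\overline{\F}_2M$-module has nonzero first cohomology. It is a direct summand of $\overline{\F}_2\otimes U_0$ for a nontrivial simple $\F_2M$-module $U_0$, and so $\mathrm{H}^1(M,U_0)\neq0$.

By Shapiro's lemma, $\mathrm{H}^1(H,\ind_M^HU_0)\neq0$. Hence some composition factor $U$ of $\ind_M^HU_0$ has $\mathrm{H}^1(H,U)\neq0$. The restriction of $U$ to $M$ is a sum of conjugates of $U_0$, so $M$ acts nontrivially on $U$. Since $M$ is the normal closure of $P$, so does $P$.
\end{proof}

Fix such a module $U$, and write
\[
u:=[|U|]\in C,\qquad h:=|\mathrm{H}^1(H,U)|\geq2,\qquad q:=|\mathrm{End}_{\F_2H}(U)|,\qquad L_m:=U^m\rtimes H.
\]
Note that $U^H=0$ and that $O_2(H)$ acts trivially on $U$.

\begin{lemma}\label{lem:subgroups}
Let $S\leq L_m$, and let $\overline S$ be its image in $H$.
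\begin{enumerate}
\item[(1)] If $\overline S\neq H$, then $\delta(S)=e(S)=0$.
\item[(2)] If $\overline S=H$, then $S\cong L_j$ for some $0\leq j\leq m$. In this case $[L_m:S]=|U|^{m-j}$ and $\delta(S)=u^j\delta(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $\overline S\,O_2(H)\neq H$. Then $S\cap U^mO_2(H)$ is a normal $2$-subgroup of $S$ of index less than $[H:O_2(H)]$. So $\delta(S)=0$ by the choice of $H$.

Now suppose that $\overline S\,O_2(H)=H$. Then $V:=S\cap U^m$ is an $H$-submodule. We may write $U^m=V\oplus V'$ as $H$-modules, with $V\cong U^j$. Since $V\leq S$, the subgroup $S\cap(V'\rtimes H)$ is a complement to $V$ in $S$. It maps isomorphically onto $\overline S$, compatibly with the actions on $V$. Thus $S\cong U^j\rtimes\overline S$, and Lemma \ref{lem:clifford}(2) gives
\[
\delta(S)=u^j\sum_{\lambda\in\irr(U^j)/\overline S}\delta(\overline S_\lambda).
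\]
If $\overline S\neq H$, every term vanishes by \eqref{eq:proper}. If $\overline S=H$, only the trivial character of $U^j$ has stabilizer $H$, because $U$ is simple and nontrivial. In that case $\delta(S)=u^j\delta(H)$.

This proves (2) and the assertion about $\delta$ in (1). The latter applies to every subgroup of $S$ as well, so $e(S)=0$ in (1).
\end{proof}

\begin{lemma}\label{lem:signs}
We have
\[
e(L_1)=(u-h)\,\delta(H)\qquad\hbox{and}\qquad e(L_2)=(u-h)(u-qh)\,\delta(H),
\]
where $h$ and $q$ act on $\Lambda$ as rational scalars.
\end{lemma}

\begin{proof}
We apply \eqref{eq:mobius} to $L_1$ and $L_2$. By Lemma \ref{lem:subgroups}, only the subgroups mapping onto $H$ contribute.

The proper subgroups of $L_1$ mapping onto $H$ are the complements to $U$. They correspond to the $1$-cocycles $H\to U$, of which there are $|U|h$ since $U^H=0$. Each has index $|U|$. Using \eqref{eq:proper}, we obtain
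\[
u\,\delta(H)=e(L_1)+h\,\delta(H),
\]
which is the first formula.

In $L_2$ there are $(|U|h)^2$ complements to $U^2$, each of index $|U|^2$. The module $U^2$ has $q+1$ simple submodules $V$. For each of them, the subgroups $S$ mapping onto $H$ with $S\cap U^2=V$ correspond to the complements to $U^2/V$ in $L_2/V\cong L_1$. So there are $|U|h$ such subgroups, each isomorphic to $L_1$ and of index $|U|$. Hence
\[
u^2\delta(H)=e(L_2)+(q+1)h\,e(L_1)+h^2\delta(H).
\]
The second formula follows from $u^2-h^2-(q+1)h(u-h)=(u-h)(u-qh)$.
\end{proof}

\begin{theorem}\label{thm:twogroups}
Assume that $\delta$ is not identically zero, and let $H,u,h,q$ be as above. Then for $m=1,2$ there are a group $G_m$ with $|G_m|_p=p^a$, a central involution $z_m\in G_m$, a positive integer $n_m$, and an element $c_m\in C$ such that
\begin{align*}
f_+(G_1,z_1)-f_-(G_1,z_1)&=n_1c_1\,(u-h)\,\delta(H),\\
f_+(G_2,z_2)-f_-(G_2,z_2)&=n_2c_2\,(u-h)(u-qh)\,\delta(H).
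\end{align*}
Moreover, $\langle z_m\rangle$ is a direct factor of a Sylow $p$-normalizer of $G_m$, and $G_m/O_2(G_m)\cong H/O_2(H)$.
\end{theorem}

\begin{proof}
Let $\MM$ consist of $N_{L_m}(P)$ and all proper subgroups of $L_m$ that map onto $H$. The latter have even index by Lemma \ref{lem:subgroups}(2). So does $N_{L_m}(P)=(U^m)^P\rtimes N_H(P)$, since $P$ acts nontrivially on $U$. By Lemma \ref{lem:subgroups}(1), $\MM$ contains every proper subgroup $S$ with $e(S)\neq0$. Now apply Proposition \ref{prop:wreath} to $L_m$ and use Lemma \ref{lem:signs}. The resulting group has a normal $2$-subgroup with quotient $H$, which gives the last assertion.
\end{proof}

\section{The Proofs of Theorems A and B}\label{sec:proof}

\subsection{Two Counting Lemmas}

The first lemma is the form of Gallagher's inequality mentioned in the introduction.

\begin{lemma}\label{lem:brauer}
Let $z$ be a central involution of $G$ and let $\sigma\in\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$. Then
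\[
\sum_{\chi\in\irr(G),\ \chi^\sigma=\chi}\frac{\chi(z)}{\chi(1)}\geq0.
\]
\end{lemma}

\begin{proof}
Choose $t$ prime to $|G|$ such that $\sigma$ raises $|G|$th roots of unity to the power $t$. Consider the linear operator on class functions given by $(T\theta)(x)=\theta(zx^t)$. For $\chi\in\irr(G)$ we have $T\chi=(\chi(z)/\chi(1))\chi^\sigma$, so the displayed sum is the trace of $T$. On the other hand, $x\mapsto zx^t$ permutes the conjugacy classes of $G$. Thus $T$ permutes their characteristic functions, and its trace is nonnegative.
\end{proof}

The second is the usual tensor power argument.

\begin{lemma}\label{lem:power}
Let $z$ be a central involution of $G$ and let $n\geq1$. There is a group $G^{(n)}$ of order $|G|^n/2^{n-1}$ with a central involution $z^{(n)}$ such that
\[
k^\sigma_\pm(G^{(n)},z^{(n)})=k^\sigma_\pm(G,z)^n .
\]
\end{lemma}

\begin{proof}
Let $Z_0\leq\langle z\rangle^n$ consist of the tuples with product $1$. Put $G^{(n)}=G^n/Z_0$, and let $z^{(n)}$ generate $\langle z\rangle^n/Z_0$. The irreducible characters of $G^{(n)}$ are the products $\chi_1\times\cdots\times\chi_n$ for which the signs $\chi_i(z)/\chi_i(1)$ all agree, and $z^{(n)}$ acts by this common sign. Such a product has $p'$-degree and is $\sigma$-fixed if and only if the same holds for every factor.
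\end{proof}

\subsection{Navarro's Conjecture}

\begin{proof}[Proof of Theorem A]
Assume (1). Let $z$ be a central involution of $G$, let $P\in\syl_p(G)$, and put $N=N_G(P)$. Since $p$ is odd, $N/\langle z\rangle$ is a Sylow $p$-normalizer of $G/\langle z\rangle$. Applying (1) to $G/\langle z\rangle$ gives $k^\sigma_+(G,z)=k^\sigma_+(N,z)$. Applying it to $G$ and subtracting gives $k^\sigma_-(G,z)=k^\sigma_-(N,z)$. By the theorems of Clifford and It\^o \cite[Theorems 6.2 and 6.15]{Isa76}, we have $\irr_{p'}(N)=\irr(N/P')$. Lemma \ref{lem:brauer} for $N/P'$ now yields (2).

Assume that (1) fails for some group, and let $p^a$ be the order of its Sylow $p$-subgroups. With the choice (N), the function $\delta$ is not identically zero. Here $C$ acts trivially on $\Lambda=\Q$, so Theorem \ref{thm:twogroups} gives
\begin{align*}
k^\sigma_+(G_1,z_1)-k^\sigma_-(G_1,z_1)&=n_1(1-h)\,\delta(H),\\
k^\sigma_+(G_2,z_2)-k^\sigma_-(G_2,z_2)&=n_2(1-h)(1-qh)\,\delta(H).
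\end{align*}
Since $\delta(H)\neq0$ and $h\geq2$, these numbers are nonzero and have opposite signs. One of them is negative, so (2) fails. Thus (1) and (2) are equivalent.

Clearly (2) implies (3). Conversely, assume (3) and apply it to the groups $G^{(n)}$ of Lemma \ref{lem:power}. This gives
\[
k^\sigma_-(G,z)^n\leq C_\epsilon\,|G|^{n\epsilon}\,k^\sigma_+(G,z)^n .
\]
Take $n$th roots, let $n\to\infty$, and then let $\epsilon\to0$. We obtain (2).
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem A, there is a pair $(G,z)$ with $k^\sigma_-(G,z)>k^\sigma_+(G,z)\geq1$. Define $\epsilon>0$ by $k^\sigma_-(G,z)=|G|^\epsilon\, k^\sigma_+(G,z)$. Since $|G|>2$, the orders of the groups $G^{(n)}$ of Lemma \ref{lem:power} are unbounded. They are at most $|G|^n$, so these groups satisfy the stated inequality.
\end{proof}

\subsection{Turull's Conjecture}

\begin{proof}[Proof of Theorem B]
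We use the choice (T). For a group $G$ with $|G|_p=p^a$, the bijection in (2) exists if and only if $f_+(G,z)=f_-(G,z)$.

Assume (1). Let $G$ and $z$ be as in (2), let $N$ be a Sylow $p$-normalizer of $G$, and take $p^a=|G|_p$. Conjecture \ref{conj:T} for $G/\langle z\rangle$ gives
\[
f_+(G,z)=[2]\,f(G/\langle z\rangle)=[2]\,f(N/\langle z\rangle)=f_+(N,z).
\]
Since also $f(G)=f(N)$, we get $f_-(G,z)=f_-(N,z)$. By hypothesis there is a homomorphism $N\to\{\pm1\}$ that is nontrivial on $z$. Multiplication by it preserves degrees, fields of values and Schur indices, and changes the sign of $\chi(z)$. Hence $f_+(N,z)=f_-(N,z)$, and (2) follows.

Now assume that (1) fails. Then $\delta$ is not identically zero for some $a$. Theorem \ref{thm:twogroups} provides a pair $(G_1,z_1)$ satisfying the hypothesis of (2), with
\[
f_+(G_1,z_1)-f_-(G_1,z_1)=n_1c_1(u-h)\,\delta(H).
\]
The element $u$ has finite order and $h\geq2$, so $u-h$ is invertible in $\Q C$. The right-hand side is therefore nonzero, and (2) fails.
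\end{proof}

\end{document}
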